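\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Truncated Shapes and Exchange of Hooks]%
{Enumeration of tableaux of truncated shapes\\ by exchange of hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the two summation theorems of Adin, King and
Roichman which count standard Young tableaux of shifted staircases and
rectangles truncated by a square. An exchange of hook lengths shows that
each sum is, term by term, a constant multiple of the number of tableaux of
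a staircase or a rectangle with one detached row.
\end{abstract}

\maketitle

\section{Introduction}

Removing cells from the NE corner of an ordinary or shifted Young diagram
leaves a truncated shape. Standard Young tableaux of such shapes arise in
counting geodesics in a flip graph of triangulations~\cite{AR}.
Adin, King and Roichman~\cite{AKR} found product formulas for their number
when a square, or a square less one cell, is removed from a shifted
staircase or a rectangle. These formulas are special cases of their two
main results~\cite[Theorems 4.6 and 5.5]{AKR}, which evaluate certain sums
over pairs of complementary partitions. In this paper both theorems are
proved, in full generality, from the hook length formula.

\smallskip

The proof in~\cite{AKR} has four steps, carried out for each of the two
families: a lattice path lemma, a bijection which splits a tableau at a
fixed value, a product identity derived from the formula of Schur or of
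Frobenius and Young, and a summation over sizes by a binomial convolution.
The present proof has two steps. First, moving a cell from a partition to
its complement merely exchanges hook lengths in the rows above them.
Second, these rows may therefore be replaced, at the cost of a constant
factor, by a single detached row, and then the count is immediate. The
second step is done once for both families. No summation identity is used.

\smallskip

By another method, based on Schur functions and polytope volumes,
Panova~\cite{Panova} independently obtained two of the special cases: a
staircase minus one cell, and a rectangle truncated by a square less one
cell. Other truncated shapes have been counted by multiple
integrals~\cite{KO, Sun}, and by a pivot cell combined with hook lengths and
hypergeometric sums~\cite{Shoan}; see also the
survey~\cite[Section 8]{AR_survey}. The use of a pivot cell below is taken
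from~\cite{AKR}. The exchange lemmas are in the spirit of the identity for
multisets of hook lengths conjectured by Regev and Vershik~\cite{RV} and
proved in~\cite{Janson, RZ}, and especially of Janson's inductive proof.

\smallskip

Section~\ref{sec:basic} fixes notation, and Section~\ref{sec:idea}
introduces the detached row. Shifted staircases are treated in
Section~\ref{sec:staircase} and rectangles in Section~\ref{sec:rectangular};
the main results are Theorems~\ref{t.main_shifted} and~\ref{t.main_rect}.
Some remarks and a question are collected in Section~\ref{sec:final}.

\section{Preliminaries and Basic Concepts}\label{sec:basic}

A {\em diagram} is a finite set $D$ of cells $(i,j)$, indexed like the
entries of a matrix, and ordered by $(i,j)\le(i',j')$ if $i\le i'$ and
$j\le j'$. A {\em corner} of $D$ is a maximal cell, and an {\em ideal} is a
subset closed under passing to smaller cells of $D$. A {\em standard Young
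tableau} (SYT) of $D$ is an order-preserving bijection
$D\to\{1,\ldots,|D|\}$. Write $e(D)$ for their number, with
$e(\emptyset)=1$.

A partition $\la$ is identified with its {\em ordinary shape}
$\{(i,j):1\le j\le\la_i\}$. A strict partition $\la$ also has a {\em shifted
shape} $\{(i,j):i\le j<i+\la_i\}$. For these two kinds of shape, $e(\la)$ is
also written $f^\la$ and $g^\la$, respectively.

The {\em hook} of a cell $(i,j)$ consists of that cell, the cells to its
right in row $i$, and the cells below it in column $j$. In a shifted shape
it also includes all of row $j+1$. Its {\em length} is the number of its
cells, and $H(\la)$ denotes the product of all the hook lengths of $\la$.
The following classical result is the only one quoted in the proofs.

\begin{proposition}\label{t.hook}
{\rm (The Hook Length Formula)~\cite{FRT, Thrall, Sagan}}
For every ordinary or shifted shape $\la$,
$$
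e(\la)=\frac{|\la|!}{H(\la)}.
$$
\end{proposition}

Partitions are added part by part, and $\alpha\cup\la$ consists of the parts
of $\alpha$ followed by those of $\la$. The {\em rectangle} $(n^m)$ is the
ordinary shape with $m$ rows of length $n$, and the {\em shifted staircase}
is the shifted shape of $[m]:=(m,m-1,\ldots,1)$. If $R$ is either of these,
the {\em truncated shape} $R\setminus\kappa$ is $R$ without the last
$\kappa_i$ cells of row $i$, for each $i$. In the truncated shapes
considered here, a cell is joined to any larger cell by steps to the south,
to the east and (in the shifted case) along the main diagonal. Thus their
SYT are the same as in~\cite{AKR}.

\medskip

Let $R$ be $(n^m)$ or $[m]$, and put $n:=m$ in the second case. The ideals
of $R$ are the shapes $\la\subseteq R$ of the same kind as $R$. Let $R/\la$
be the set of cells of $R$ outside $\la$. The reflection
$$
(i,j)^*:=(n+1-j,\ m+1-i)
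$$
reverses the order and maps $R$ onto $(m^n)$ or $[m]$, respectively. Hence
the {\em complement} $\la^c:=(R/\la)^*$ is again a shape of the same kind,
and $e(\la^c)=e(R/\la)$.

A {\em move} deletes a corner $x$ from $\la$, and thereby adds the corner
$x^*$ to $\la^c$. Every pair $(\la,\la^c)$ is reached from $(R,\emptyset)$
by moves.

In~\cite{AKR} the complement is defined by the following property, which is
recorded here only to show that the two definitions agree.

\begin{observation}\label{t.complement}
For $R=[m]$, the parts of $\la$ and $\la^c$ together are $1,\ldots,m$.
For $R=(n^m)$, the parts of $\la+[m]$ and $\la^c+[n]$ together are
$1,\ldots,m+n$.
\end{observation}

\noindent{\bf Proof.}
This holds for $\la=R$. A move at $(i,j)$ lowers a part of the first
partition from $p$ to $p-1$ and raises a part of the second from $p-1$ to
$p$. Here $p=j-i+1$ for the staircase (zero parts being ignored), and
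$p=j-i+m+1$ for the rectangle.
\qed

\section{Pivoting and a Detached Row}\label{sec:idea}

The pivoting idea of~\cite[Section 3]{AKR} applies to any diagram,
connected or not.

\begin{lemma}\label{t.pivot}
Let $P$ be a cell of a diagram $D$. Let $U$, $V$ and $R$ be the sets of
cells which are, respectively, smaller than $P$, larger than $P$, and
incomparable with $P$. Then
$$
e(D)=\sum_{\la} e(U\cup\la)\ e(V\cup(R/\la)),
$$
where $\la$ runs over the ideals of $R$.
\end{lemma}

\noindent{\bf Proof.}
In a SYT of $D$, the cells with entries less than that of $P$ form an ideal
which contains $U$ and avoids $V$. It is therefore $U\cup\la$ for an ideal
$\la$ of $R$. Conversely, for each such $\la$, both $U\cup\la$ and
$U\cup\la\cup\{P\}$ are ideals of $D$. The cells before $P$ and the cells
after $P$ can thus be labeled independently.
\qed

\medskip

Now let $R$ be a rectangle or a shifted staircase. Let $\alpha$ and $\beta$
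be partitions with $k$ parts each, such that $\alpha\cup\la$ and
$\beta\cup\la^c$ are shapes of the same kind as $R$ for all
$\la\subseteq R$. Call the first $k$ rows of these two shapes their
{\em caps}. Hooks of cells in the caps are always taken in the whole shapes
$\alpha\cup\la$ and $\beta\cup\la^c$.

\begin{proposition}\label{t.detach}
Suppose that the product $K$ of the hook lengths in the two caps does not
depend on $\la$. Put $a:=|\alpha|$, $b:=|\beta|$ and $N:=|R|+a+b+1$. Then
$$
\sum_{\la\subseteq R} e(\alpha\cup\la)\,e(\beta\cup\la^c)
=\frac{a!\,b!}{K}\binom{N}{|R|}e(R)
=\frac{N!}{K\,H(R)}\cdot\frac{a!\,b!}{(a+b+1)!}.
$$
\end{proposition}

\noindent{\bf Proof.}
The hooks of the cells below the caps are those of $\la$ and $\la^c$. By
Proposition~\ref{t.hook},
\begin{equation}\label{e.term}
\begin{split}
e(\alpha\cup\la)\,e(\beta\cup\la^c)
&=\frac{(a+|\la|)!\,(b+|\la^c|)!}{K\,H(\la)\,H(\la^c)}\\
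&=\frac{a!\,b!}{K}\cdot
\binom{a+|\la|}{a}e(\la)\cdot\binom{b+|\la^c|}{b}e(\la^c).
\end{split}
\end{equation}
Let $D$ consist of $R$ and one row of $a+b+1$ cells, placed strictly north
and east of all of $R$. No cell of the row is comparable with a cell of
$R$, so a SYT of $D$ is obtained by choosing which entries go into $R$ and
arranging them there. The same applies to any subset of $D$.
Lemma~\ref{t.pivot}, with $P$ the $(a+1)$st cell of the row, therefore reads
$$
\binom{N}{|R|}e(R)=\sum_{\la\subseteq R}
\binom{a+|\la|}{a}e(\la)\cdot\binom{b+|\la^c|}{b}e(\la^c).
$$
Multiply by $a!\,b!/K$ and compare with~(\ref{e.term}). The second form
follows from $e(R)=|R|!/H(R)$.
\qed

\section{Truncated Shifted Staircase Shapes}\label{sec:staircase}

All shapes in this section are shifted. Fix $m\ge0$ and a strict partition
$\mu$ with $\mu_1>\ldots>\mu_k>m$, and take $R=[m]$ and $\alpha=\beta=\mu$.

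\begin{lemma}\label{t.exchange_shifted}
The multiset of hook lengths in the two caps of $\mu\cup\la$ and
$\mu\cup\la^c$, taken together, is the same for all $\la\subseteq[m]$.
\end{lemma}

\noindent{\bf Proof.}
Let $x=(i,j)$ be a corner of $\la$, and put $d:=j-i$. In $\mu\cup\la$ this
corner sits at $(k+i,k+j)$. Fix $r\le k$. Row $r$ runs from column $r$ to
column $\mu_r+r-1\ge m+k$, and exactly two of its cells have the corner in
their hooks.
\begin{itemize}
\item
The hook of $(r,k+j)$ ends at the corner, since row $k+j+1$ is empty. Its
length is $(\mu_r+r-k-j)+(k+i-r)=\mu_r-d$.
\item
The hook of $(r,k+i-1)$ has $(\mu_r+r-k-i+1)+(k+i-1-r)=\mu_r$ cells in its
own row and column, and $d+1$ cells in row $k+i$. Its length is $\mu_r+d+1$.
\end{itemize}
These lengths depend only on $\mu_r$ and $d$, and $x^*$ has the same value
of $d$ as $x$. Hence, for each $h\in\{\mu_r-d,\ \mu_r+d+1\}$, the move at
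$x$ shortens a hook in row $r$ of the first cap from $h$ to $h-1$, and
lengthens a hook in row $r$ of the second cap from $h-1$ to $h$. No other
hook in these two rows changes.
\qed

\begin{example}
For $m=2$ and $\mu=(5,3)$, the move from $\la=(2,1)$ to $\la=(2)$ exchanges
the boldface hook lengths. Dots stand for the cells of $\la$ and $\la^c$.
$$
\setlength{\arraycolsep}{2.5pt}
\begin{array}{ccccc}
8&7&\mathbf{6}&\mathbf{5}&1\\
 &5&\mathbf{4}&\mathbf{3}& \\
 & &\bullet&\bullet& \\
 & & &\bullet&
\end{array}
\quad
\begin{array}{ccccc}
8&\mathbf{5}&\mathbf{4}&3&1\\
 &\mathbf{3}&\mathbf{2}&1& \\
 & & & & \\
 & & & &
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{ccccc}
8&7&\mathbf{5}&\mathbf{4}&1\\
 &5&\mathbf{3}&\mathbf{2}& \\
 & &\bullet&\bullet& \\
 & & & &
\end{array}
\quad
\begin{array}{ccccc}
8&\mathbf{6}&\mathbf{5}&3&1\\
 &\mathbf{4}&\mathbf{3}&1& \\
 & &\bullet& & \\
 & & & &
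\end{array}
$$
\end{example}

\begin{theorem}\label{t.main_shifted}{\rm \cite[Theorem 4.6]{AKR}}
For $m\ge0$, $M:=\binom{m+1}{2}$ and any strict partition $\mu$ with all
parts greater than $m$,
$$
\sum_{\la\subseteq[m]} g^{\mu\cup\la}g^{\mu\cup\la^c}
=g^{\mu\cup[m]}g^{\mu}\cdot
\frac{(M+2|\mu|+1)!\,|\mu|!}{(M+|\mu|)!\,(2|\mu|+1)!}.
$$
\end{theorem}

\noindent{\bf Proof.}
By Lemma~\ref{t.exchange_shifted}, Proposition~\ref{t.detach} applies, with
$a=b=|\mu|$. Reading off $K$ at $\la=[m]$ gives
$$
K\,H([m])=H(\mu\cup[m])\,H(\mu)
=\frac{(M+|\mu|)!\,|\mu|!}{g^{\mu\cup[m]}\,g^{\mu}}.
$$
Substitute this in the second form of the proposition.
\qed

\medskip

Two choices of $\mu$ correspond to truncated shapes.

\begin{corollary}\label{t.cor_shifted}{\rm \cite[Corollaries 4.7 and 4.8]{AKR}}
Let either
\begin{itemize}
\item[(i)]
$\zeta=[m+2k]\setminus(k^{k-1},k-1)$ and $\mu=(m+k,\ldots,m+1)$, with
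$k\ge1$; or
\item[(ii)]
$\zeta=[m+2k]\setminus((k-1)^{k-1})$ and $\mu=(m+k+1,\ldots,m+3,m+1)$, with
$k\ge2$.
\end{itemize}
Then, with $N=|\zeta|$,
$$
e(\zeta)=g^{\mu\cup[m]}g^{\mu}\cdot
\frac{N!\,|\mu|!}{(N-|\mu|-1)!\,(2|\mu|+1)!}.
$$
\end{corollary}

\noindent{\bf Proof.}
Use Lemma~\ref{t.pivot} with $P=(k,m+k+1)$. Then $U=\mu$, and $R$ is a copy
of $[m]$ directly below $U$. The reflection of $[m+2k]$ preserves $\zeta$,
fixes $P$ and acts on $R$ as $*$, so it carries $V\cup(R/\la)$ onto
$\mu\cup\la^c$. Thus $e(\zeta)$ is the sum in
Theorem~\ref{t.main_shifted}, and $N=M+2|\mu|+1$.
\qed

\section{Truncated Rectangular Shapes}\label{sec:rectangular}

All shapes in this section are ordinary. Fix $m,n\ge0$ and a partition
$\mu$ with $\mu_1\ge\ldots\ge\mu_k\ge0$, and take $R=(n^m)$,
$\alpha=\mu+(n^k)$ and $\beta=\mu+(m^k)$.

\begin{lemma}\label{t.exchange_rect}
The multiset of hook lengths in the two caps of $\alpha\cup\la$ and
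$\beta\cup\la^c$, taken together, is the same for all $\la\subseteq(n^m)$.
\end{lemma}

\noindent{\bf Proof.}
Consider a move at $x=(i,j)$, and fix $r\le k$. Exactly one hook in row $r$
of each cap changes: that of $(r,j)$ in the first cap and that of
$(r,m+1-i)$ in the second. The length of the former before the move, and
the length of the latter after it, are
$$
(\mu_r+n+1-j)+(k+i-r)\qquad\text{and}\qquad(\mu_r+i)+(k+n+1-j-r).
$$
These are the same number $h$, so the move turns the pair of lengths
$(h,h-1)$ into $(h-1,h)$.
\qed

\begin{theorem}\label{t.main_rect}{\rm \cite[Theorem 5.5]{AKR}}
For $m,n\ge0$ and any partition $\mu$ with $\mu_1\ge\ldots\ge\mu_k\ge0$,
\begin{multline*}
\sum_{\la\subseteq(n^m)} f^{(\mu+(n^k))\cup\la}f^{(\mu+(m^k))\cup\la^c}
=f^{\mu+((m+n)^k)}f^{\mu}f^{(n^m)}\\
\cdot\binom{mn+2|\mu|+mk+nk+1}{mn}\cdot
\frac{(|\mu|+mk)!\,(|\mu|+nk)!}{(|\mu|+mk+nk)!\,|\mu|!}.
\end{multline*}
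\end{theorem}

\noindent{\bf Proof.}
By Lemma~\ref{t.exchange_rect}, Proposition~\ref{t.detach} applies, with
$a=|\mu|+nk$ and $b=|\mu|+mk$. Put $\nu:=\mu+((m+n)^k)$ and read off $K$ at
$\la=(n^m)$. The first $n$ columns of the first cap have the same hook
lengths as the first $n$ columns of $\nu$, since each hook has $m$ more
cells in its column and $m$ fewer in its row. The remaining columns of
$\nu$ form the second shape, $\beta$. The remaining columns of the first
cap form the shape $\mu$, with nothing below it. Hence
$$
K=H(\nu)\,H(\mu)=\frac{(|\mu|+mk+nk)!\,|\mu|!}{f^{\nu}\,f^{\mu}}.
$$
Substitute this in the first form of the proposition.
\qed

\medskip

As before, two choices of $\mu$ correspond to truncated shapes.

\begin{corollary}\label{t.cor_rect}{\rm \cite[Corollaries 5.6 and 5.7]{AKR}}
Write $N=|\zeta|$ and $F_p:=\prod_{i=0}^{p-1}i!$.
\begin{itemize}
\item[(i)]
For $\zeta=((n+k)^{m+k})\setminus(k^{k-1},k-1)$, with $k\ge1$,
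$$
e(\zeta)=\frac{N!\,(mk)!\,(nk)!}{(mk+nk+1)!}\cdot\frac{F_mF_nF_k}{F_{m+n+k}}.
$$
\item[(ii)]
For $\zeta=((n+k)^{m+k})\setminus((k-1)^{k-1})$, with $k\ge2$,
$$
e(\zeta)=\frac{N!\,(mk+k-1)!\,(nk+k-1)!}{(mk+nk+2k-1)!}\cdot
\frac{k\,(m+n+1)!\,F_mF_nF_{k-1}}{F_{m+n+k+1}}.
$$
\end{itemize}
\end{corollary}

\noindent{\bf Proof.}
Take $\mu=(0^k)$ in (i) and $\mu=(1^{k-1},0)$ in (ii), and use
Lemma~\ref{t.pivot} with $P=(k,n+1)$. Then $U=\alpha$, and $R$ is a copy of
$(n^m)$ directly below $U$. The reflection of the large rectangle gives the
same picture with $m$ and $n$ interchanged, so it carries $V\cup(R/\la)$
onto $\beta\cup\la^c$. Thus $e(\zeta)$ is the sum in
Theorem~\ref{t.main_rect}, which equals
$$
\frac{N!\,a!\,b!}{(a+b+1)!}\cdot\frac{1}{H(\nu)\,H(\mu)\,H((n^m))}.
$$
For a rectangle, $H((q^p))=\prod_{i=0}^{p-1}(q+i)!/i!=F_{p+q}/(F_pF_q)$, and
(i) follows. In (ii), $H(\mu)=(k-1)!$, and $\nu$ is the rectangle
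$((m+n+1)^k)$ without its only corner. These two shapes have equally many
SYT, so $H(\nu)=H(((m+n+1)^k))/(k(m+n+1))$, and (ii) follows.
\qed

\section{Final Remarks and Open Problems}\label{sec:final}

Through the hook length formula, the constancy of $K$ is equivalent to the
fact that $e(\alpha\cup\la)e(\beta\cup\la^c)/(e(\la)e(\la^c))$, divided by
$\binom{a+|\la|}{a}\binom{b+|\la^c|}{b}$, is independent of $\la$. This fact
was found in~\cite[Lemmas 4.4 and 5.4]{AKR}, by a calculation with products
over pairs of parts. Lemmas~\ref{t.exchange_shifted}
and~\ref{t.exchange_rect} show that it holds factor by factor. The detached
row adapts the familiar counting proof of the Chu--Vandermonde identity. It
takes the place of both the splitting at a fixed value and the binomial
convolution of~\cite{AKR}.

\medskip

Corollaries~\ref{t.cor_shifted} and~\ref{t.cor_rect} can be restated as one
formula of hook type. Give each cell of $U\cup R$ its hook length in that
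shape, give each cell of $V$ the hook length of its mirror image in
$\beta$, and give $P$ the integer $(a+b+1)!/(a!\,b!)$. Since
$K\,H(R)=H(\alpha\cup R)\,H(\beta)$, Proposition~\ref{t.detach} says that
$e(\zeta)$ is $N!$ divided by the product of these $N$ numbers. For
$\zeta=[4]\setminus(1)$ they are
$$
\begin{array}{cccc}
4&3&1& \\
 &1&630&1\\
 & &1&3\\
 & & &4
\end{array}
\qquad\text{and so}\qquad
e(\zeta)=\frac{9!}{12\cdot630\cdot12}=4.
$$
In particular $e(\zeta)$ divides $N!$, which accounts for the small prime
factors observed in~\cite{AKR}.

\medskip

By~(\ref{e.term}), the set $\la$ of cells of $R$ whose entries are less than
that of the pivot has the same distribution in a uniformly random SYT of
$\zeta$ as in a uniformly random SYT of $R$ with a detached row.

\begin{question}
Can this equality of distributions be proved by a direct operation on
tableaux, without the hook length formula?
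\end{question}

\begin{thebibliography}{99}

\bibitem{AKR}
R.\ M.\ Adin, R.\ C.\ King and Y.\ Roichman,
{\em Enumeration of standard Young tableaux of certain truncated shapes},
Electron.\ J.\ Combin.~{\bf 18}(2) (2011), \#P20; arXiv:1011.0366.

\bibitem{AR}
R.\ M.\ Adin and Y.\ Roichman,
{\em Triangle-free triangulations, hyperplane arrangements and shifted tableaux},
arXiv:1009.2628.

\bibitem{AR_survey}
R.\ M.\ Adin and Y.\ Roichman,
{\em Enumeration of standard Young tableaux},
arXiv:1408.4497.

\bibitem{FRT}
J.\ S.\ Frame, G.\ de B.\ Robinson and R.\ M.\ Thrall,
{\em The hook graphs of the symmetric group},
Canad.\ J.\ Math.~{\bf 6} (1954), 316--324.

\bibitem{Janson}
S.\ Janson,
{\em Hook lengths in a skew Young diagram},
Electron.\ J.\ Combin.~{\bf 4}(1) (1997), \#R24.

\bibitem{KO}
J.\ S.\ Kim and S.\ Oh,
{\em The Selberg integral and Young books},
arXiv:1409.1317.

\bibitem{Panova}
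G.\ Panova,
{\em Tableaux and plane partitions of truncated shapes},
Adv.\ in Appl.\ Math.~{\bf 49} (2012), 196--217; arXiv:1011.0795.

\bibitem{RV}
A.\ Regev and A.\ Vershik,
{\em Asymptotics of Young diagrams and hook numbers},
Electron.\ J.\ Combin.~{\bf 4}(1) (1997), \#R22.

\bibitem{RZ}
A.\ Regev and D.\ Zeilberger,
{\em Proof of a conjecture about multisets of hook numbers},
Ann.\ Comb.~{\bf 1} (1997), 391--394.

\bibitem{Sagan}
B.\ E.\ Sagan,
{\em On selecting a random shifted Young tableau},
J.\ Algorithms~{\bf 1} (1980), 213--234.

\bibitem{Shoan}
A.\ Shoan,
{\em Enumeration of tableaux of unusual shapes},
Master's thesis, Bar-Ilan University, 2020; arXiv:2206.11901.

\bibitem{Sun}
P.\ Sun,
{\em Evaluating the numbers of some skew standard Young tableaux of truncated shapes},
Electron.\ J.\ Combin.~{\bf 22}(1) (2015), \#P1.2.

\bibitem{Thrall}
R.\ M.\ Thrall,
{\em A combinatorial problem},
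Michigan Math.\ J.~{\bf 1} (1952), 81--88.

\end{thebibliography}
\end{document}
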